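# A direct maximum principle proof of the interior Hessian estimate for Hessian quotient equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fung proved an interior Hessian estimate for convex solutions of $\sigma_n/\sigma_k(D^2u)=f(x,u,Du)$, $k\in\{n-1,n-2\}$, when $\log f$ is convex in the gradient. We prove it by applying the second derivative test to one explicit function. The proof needs only that $f^{1/(n-k)}$ be convex in the gradient, and it gives an explicit bound. A separate short argument treats all quotients $\sigma_l/\sigma_k$ with $l-k\le2$.

## 1. Introduction

Let $1\le k<l\le n$ and $m=l-k\in\{1,2\}$. Let $u\in C^4(B_2)$ be a convex solution of
$$\frac{\sigma_l}{\sigma_k}(D^2u)=f(x,u,Du)\quad\text{in }B_2\subset\mathbb R^n.\tag{1}$$
Here $f(x,z,p)$ is positive and $C^{1,1}$ on $B_2\times J\times V$, where $J$ and $V$ are convex sets containing the ranges of $u$ and $Du$. Let $\Lambda\ge1$ bound $|Du|$, $1/f$ and $\|f\|_{C^{1,1}}$.

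**Theorem 1.** *If $l=n$ and $f^{1/m}$ is convex in $p$, then*
$$|D^2u(0)|\le\exp\big(C(n)\Lambda^\beta\big),$$
*where $\beta$ is an absolute constant.*

If $\log f$ is convex in $p$, so is $f^{1/m}=e^{(\log f)/m}$. Hence Theorem 1 contains the main theorem of Fung [F].

**Theorem 2.** *For any $l$, if $f^{1/m}$ is convex in $p$, then $|D^2u(0)|\le C(n,\Lambda)$.*

This contains the second theorem of [F]. That theorem assumes a concavity inequality of Lu–Tsai [LT], together with a condition on $f$ at least as strong as log-convexity in $p$.

### Previous results

- Lu [Lu] proved the estimate for $l=n$ and $f=f(x,u)$, using a Jacobi inequality, the Legendre transform and integral estimates. He also showed that it fails for $l-k\ge3$.
- Fung [F] allowed gradient dependence and showed that some condition on it is necessary. His proof uses the Guan–Sroka concavity inequality [GS], a Jacobi inequality, a doubling inequality, compactness, Alexandrov's theorem and a generalization of Savin's small perturbation theorem.
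- The simplest alternative proof I know is Liu's [Li]. It uses compactness, Evans–Krylov or Schauder estimates, the strong maximum principle and the area formula. It covers $\sigma_n/\sigma_{n-2}$ only for constant $f$, and $\sigma_n/\sigma_{n-1}$ only when $1/f$ is concave in $p$.
- For general $l$, concavity inequalities of Lu–Tsai type were proved by Tsai [T], Li–Wu [LW1] and Dong–Zhang [DZ].
- For constant $f$, Qiu–Yan [QY] and Li–Wu [LW2] treat admissible solutions that need not be convex. We do not address that case.

### What is new

The proof of Theorem 1, which is all of Section 2, uses no Jacobi or doubling inequality, compactness, integration or regularity theory. It never differentiates an eigenvalue. Its only outside input, needed only for $m=2$, is the classical concavity of $\sigma_{n-1}/\sigma_{n-2}$ on positive definite matrices [ML, D]. To my knowledge, the weaker hypothesis on $f$ in both theorems is also new.

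Here is the idea. Regard $A=(D^2u)^{-1}$ as a function of $y=Du$. We want a lower bound for $\xi\cdot A\xi$. A barrier $e^{K\eta}-1$ works wherever the cutoff $\eta$ has nonzero gradient. An ordinary cutoff has a critical point, so doubling arguments must remove a small ball and treat it separately.

We instead add $\delta u_\xi=\delta\,y\cdot\xi$ to the cutoff. Where $A\xi$ is small, moving $y$ in the direction $\xi$ hardly moves $x$, but it increases $y\cdot\xi$. So the cutoff has no critical point where it matters.

The exponential cutoff is Korevaar's [K] and also appears in [F]. The term $u_\xi$ recalls Pogorelov's test function. Letting $\xi$ vary with the point is the mechanism behind constant rank theorems [CF, KL]. The shift in Lemma 1(b) is due to Chang–Yuan [CY] and is also used in [Li].

## 2. Proof of Theorem 1

Throughout, $c$ and $C$ are positive constants depending only on $n$ and $\Lambda$. Put $g=f^{1/m}$ and $\phi=g(x,u,Du)$. Then $c\le\phi\le C$, and $\phi\in C^2$ by (1).

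Write $X=(x,z)$. Along any $C^2$ curve $(X(t),p(t))$ in the graph $\{(x,u,Du)\}$,
$$\ddot\phi\ge g_X\cdot\ddot X+g_p\cdot\ddot p-C|\dot X|(|\dot X|+|\dot p|).\tag{2}$$
Indeed, $g$ is convex in $p$ and $g_X$ is Lipschitz, so
$$g(X+X_1,p+p_1)-g(X,p)\ge g_X\cdot X_1+g_p\cdot p_1-C|X_1|(|X_1|+|p_1|).$$
Taking second difference quotients gives (2).

### The dual equation

Since $l=n$, we have $D^2u>0$, so $y=Du(x)$ is a global $C^3$ change of variables. The matrix $A=\partial x/\partial y=(D^2u)^{-1}$ is the Hessian of the Legendre transform $x\cdot y-u$. Its $y$-derivatives are therefore symmetric in all indices. Equation (1) becomes
$$\sigma_m(\phi A)=1.\tag{3}$$
Put
$$h(y,\xi)=\xi\cdot A(y)\xi,\qquad T=\operatorname{tr}A\ge c.$$

From now on, dots denote derivatives along the line $t\mapsto y+t\xi$. We have
$$\dot X=(A\xi,\ y\cdot A\xi),\qquad \ddot X=(\nabla_yh,\ h+y\cdot\nabla_yh),\qquad\dot p=\xi,\qquad\ddot p=0.$$
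So for $|\xi|\le2$, the chain rule and (2) give
$$|\dot\phi|\le C(1+|A\xi|),\qquad\ddot\phi\ge-C\big(|\nabla_yh|+|A\xi|+|A\xi|^2\big).\tag{4}$$
In particular, $|\nabla_y\phi|\le CT$.

Let $S$ be the derivative of $\sigma_m$ at $A$. Thus $S=I$ if $m=1$, and $S=TI-A$ if $m=2$. Write $\sigma''(W)=\frac{d^2}{dt^2}\sigma_m(A+tW)$. In an eigenbasis of $A$, write $A=\operatorname{diag}(\mu_i)$ and $S=\operatorname{diag}(S_i)$.

**Lemma 1.**

(a) *For every $i$, $\ cT\le S_i(1+\mu_i^2)\le CT$.*

(b) *Let $s=\big(\sigma_m(A)/\binom nm\big)^{1/m}\ge c$ and $M=A+sI$. If $W$ is symmetric and $\operatorname{tr}(SW)=0$, then*
$$\sigma''(W)+2\operatorname{tr}(SWM^{-1}W)\ge0.$$

*Proof.* For $m=1$ both claims are clear, since $T=1/\phi$ and $\sigma''=0$. Let $m=2$.

(a) We have $S_i\le T$ and $S_i\mu_i\le\sigma_2(A)\le S_iT$. This gives the upper bound. If $\mu_i\le T/2$, then $S_i\ge T/2$. Otherwise $S_i\mu_i^2\ge\sigma_2(A)T/4$.

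(b) For small $t$, let
$$M_t=(M^{-1}-tM^{-1}WM^{-1})^{-1}=M+tW+t^2WM^{-1}W+O(t^3),$$
and put $\gamma(t)=\sigma_2(M_t-sI)-\sigma_2(A)$. Then $\gamma(0)=\gamma'(0)=0$, and the claim is $\gamma''(0)\ge0$. By the choice of $s$, we have $\gamma=\sigma_2(M_t)-(n-1)s\,\sigma_1(M_t)$. Hence
$$\frac{\gamma(t)}{\sigma_2(M_t)}=1-(n-1)s\,\frac{\sigma_{n-1}}{\sigma_{n-2}}(M_t^{-1}).$$
The right side is convex in $t$, because $M_t^{-1}$ is affine in $t$. Its value and derivative vanish at $0$, so $\gamma\ge0$. ∎

### The test function

On the compact set $Du(\overline B_1)\times\overline B_2$, define
$$\eta(y,\xi)=\tfrac12-|x|^2-(|\xi|^2-1)^2+\delta\,y\cdot\xi,\qquad\delta=\frac1{8\Lambda}.$$
Since $|\delta\,y\cdot\xi|\le\frac14$, we have $\eta<1$. Any point with $\eta>0$ is an interior point and has $|\xi|^2\ge\frac18$.

We claim that, for a large constant $K=K(n,\Lambda)\ge4$,
$$h\ge\varepsilon(e^{K\eta}-1),\qquad\varepsilon=K^{-3}e^{-K}.\tag{5}$$
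At $x=0$ and $|\xi|=1$ we have $\eta\ge\frac14$. So (5) gives $D^2u(0)\le K^3e^KI$. The constants $c,C$ below do not depend on $K$.

Suppose (5) fails. Then $h-\varepsilon(e^{K\eta}-1)$ has a negative minimum. At the minimum point $\eta>0$, so the point is interior. We compute there, in an eigenbasis of $A$.

**Step 1: first derivatives.** Put $\tau=K\varepsilon e^{K\eta}$. Then $\tau\le K^{-2}$ and $0\le h\le\tau/K$. The first derivative test gives
$$2A\xi=\tau\nabla_\xi\eta,\qquad\nabla_yh=\tau\nabla_y\eta=\tau(\delta\xi-2Ax).\tag{6}$$
So $|A\xi|\le C\tau$ and $|\nabla_yh|\le C\tau T$. By (4), the number $\alpha=\dot\phi/\phi$ satisfies $|\alpha|\le C$, and $\ddot\phi\ge-C\tau T$.

Put $W=\dot A+\alpha A$. Differentiating (3) once and twice along $y+t\xi$ gives
$$\operatorname{tr}(SW)=0,\qquad\sigma''(W)+\operatorname{tr}\Big[S\Big(\ddot A+2\alpha\dot A+\frac{\ddot\phi}{\phi}A\Big)\Big]=0.$$
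Since $0<\operatorname{tr}(SA)=m\sigma_m(A)\le C$, it follows that
$$\operatorname{tr}\big[S(\ddot A-2\alpha^2A)\big]\le-\sigma''(W)+C\tau T.\tag{7}$$

**Step 2: second derivatives of $h$.** Let $D_i$ denote differentiation in $(y,\xi)$-space in the constant direction $(e_i,v_i)$, where
$$v_i=\alpha e_i-\zeta_i,\qquad\zeta_i=M^{-1}We_i.$$
Put $Z=\sum_iS_i|\zeta_i|^2$. We use the symmetry of the derivatives of $A$, and then substitute $\dot A=W-\alpha A$ and $A\zeta_i=We_i-s\zeta_i$:
$$\begin{aligned}D_i^2h&=\ddot A_{ii}+4v_i\cdot\dot Ae_i+2v_i\cdot Av_i\\&=\ddot A_{ii}-2\alpha^2\mu_i+4\alpha W_{ii}-2(WM^{-1}W)_{ii}-2s|\zeta_i|^2.\end{aligned}$$
Multiply by $S_i$ and sum. By $\operatorname{tr}(SW)=0$, (7) and Lemma 1(b),
$$\sum_iS_iD_i^2h\le C\tau T-2sZ.\tag{8}$$

**Step 3: derivatives of $\eta$.** From the definition of $\eta$,
$$D_i^2\eta\ge-2\mu_i^2-2x\cdot\nabla_yA_{ii}-C(1+|\zeta_i|^2).$$
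By (3), the vector $\sum_iS_i\nabla_yA_{ii}=\nabla_y(\phi^{-m})$ has length at most $CT$. With Lemma 1(a), this gives
$$\sum_iS_iD_i^2\eta\ge-C(T+Z).\tag{9}$$

Next, $D_i\eta=b_i-\zeta_i\cdot\nabla_\xi\eta$, where $b=\nabla_y\eta+\alpha\nabla_\xi\eta$. By (6), for large $K$,
$$b\cdot\xi=\delta|\xi|^2-2x\cdot A\xi+\frac{2\alpha h}{\tau}\ge\frac\delta8-\frac CK\ge\frac\delta{16}.$$
Lemma 1(a) gives $\sum_i\xi_i^2/S_i\le C(|\xi|^2+|A\xi|^2)/T\le C/T$. By Cauchy–Schwarz, $\sum_iS_ib_i^2\ge cT$. Since $(D_i\eta)^2\ge\frac12b_i^2-C|\zeta_i|^2$, we obtain
$$\sum_iS_i(D_i\eta)^2\ge cT-CZ.\tag{10}$$

**Step 4: conclusion.** The second derivative test and (8)–(10) give
$$0\le\sum_iS_i\big[D_i^2h-\tau D_i^2\eta-K\tau(D_i\eta)^2\big]\le(C-cK)\,\tau T+(CK\tau-2s)Z.$$
Since $K\tau\le1/K$ and $s\ge c$, the right side is negative for large $K$. This contradiction proves (5).

Every $C$ and $1/c$ above is at most a dimensional constant times a fixed power of $\Lambda$. So $K$ can be chosen of the same form, and Theorem 1 follows. ∎

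## 3. General quotients: proof of Theorem 2

This section is not needed for Theorem 1. It takes from Section 2 only the notation $g,\phi$ and inequality (2). We show that a negative power of $\Delta u+C$ is a supersolution, and then apply the weak Harnack inequality.

Lemma 2 below is known from [LT]. Lemma 3 combines the lifting in [DZ] with an identity used by Huisken–Sinestrari [HS]. Jacobi inequalities for $\Delta u$ are familiar from the $\sigma_2$ equation [SY]. The last step is a quantitative form of the volume argument in [Li], in the spirit of [SW].

Write $(\nu|i)$ for the vector $\nu$ with its $i$th entry deleted. Put $q_j=\sigma_j/\sigma_{j-1}$ and $\Gamma_j=\{\sigma_1,\dots,\sigma_j>0\}$, with $\Gamma_0$ the whole space. The symbol $\asymp$ means comparable up to constants. We use three standard facts.

**(F1)** For a nonnegative vector, $\sigma_j$ is comparable to the product of the $j$ largest entries. Also $jq_j$, where defined, is nonincreasing in $j$, by Newton's inequalities.

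**(F2)** If $\nu\in\Gamma_j$, then $(\nu|i)\in\Gamma_{j-1}$. The convex cone $\Gamma_{j-1}$ is preserved by increasing entries. On it, $q_j$ is concave and nondecreasing in each entry. See [HS, §2]; the monotonicity is Newton's inequality.

**(F3)** [GT, Theorem 9.22] Suppose $0\le v\in C^2(\overline B_1)$ and $a^{ij}v_{ij}+b^iv_i\le Cv$, where $cI\le(a^{ij})\le CI$ and $|b|\le C$. Then $\int_{B_{1/2}}v^\theta\le C'\inf_{B_{1/2}}v^\theta$, where $\theta\in(0,1]$ and $C'$ depend only on $n,c,C$.

Let $P=\sigma_l-\sigma_k$ and $N=D^2u/\phi$, so that (1) reads $P(N)=0$. Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $N$. Write $P_i$ and $P_{ij}$ for derivatives of $P$ in $\lambda$, and put $\kappa=\sigma_{l-1}(\lambda)>0$. An omitted argument of $\sigma_j$ is $\lambda$.

**Lemma 2.** *We have $\lambda_l\le C$, and $P_i(1+\lambda_i^2)\asymp\kappa$ for every $i$.*

*Proof.* By (F1) and $\sigma_l=\sigma_k$, we have $\lambda_{k+1}\lambda_l\asymp1$. So $\lambda_l\le C$ and $\lambda_{k+1}\ge c$. The same two facts give
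$$\sigma_kP_i=\sigma_k(\lambda|i)\sigma_{l-1}(\lambda|i)-\sigma_l(\lambda|i)\sigma_{k-1}(\lambda|i)\asymp\sigma_k(\lambda|i)\sigma_{l-1}(\lambda|i).$$
For $i\ge l$, this gives $P_i\asymp\kappa$. For $i<l$ we have $i\le k+1$, so $\lambda_i\ge c$ and $P_i\asymp\kappa\lambda_{k+1}\lambda_l/\lambda_i^2\asymp\kappa/\lambda_i^2$. ∎

**Lemma 3.** *Fix $a\le n$, and let $j$ run over $\{1,\dots,n\}\setminus\{a\}$. Then $P_{aj}>0$ and $\sum_jP_{aj}\lambda_j^2\le lP_a\sigma_1$. If $\sum_{r=1}^nP_r\xi_r=0$, then $Q(\xi):=-\sum_{r\ne r'}P_{rr'}\xi_r\xi_{r'}\ge0$, and*
$$E:=\frac1{P_a}\Big(Q(\xi)+2\sum_jP_{aj}\xi_j^2\Big)\ge\frac43\cdot\frac{(\sum_r\xi_r)^2}{\sigma_1+C}.$$

*Proof.* The vector $\tilde\lambda=(\lambda,m-1,-1)$ satisfies $\sigma_r(\tilde\lambda)=\sigma_r-\sigma_{r-m}$. So $P=\sigma_l(\tilde\lambda)$, and $\tilde\lambda\in\Gamma_{l-1}$ by (F1). Let $\nu=(\tilde\lambda|a)$, and let $i$ run over its $n+1$ indices. Since $\sigma_{l-1}(\nu)=P_a>0$, (F2) gives $\nu\in\Gamma_{l-1}$. It also shows that
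$$d_i=\frac{\sigma_{l-1}(\nu)}{\sigma_{l-2}(\nu|i)}=\nu_i+q_{l-1}(\nu|i)$$
is positive and concave in $\nu$. Note that $P_{aj}=P_a/d_j$.

The equation $P=0$ says that $\lambda_a=-q_l(\nu)$. So the identity $\sum_i\nu_i^2\sigma_{l-2}(\nu|i)=(\sigma_1\sigma_{l-1}-l\sigma_l)(\nu)$ becomes
$$H:=\sum_i\frac{\nu_i^2}{d_i}=\sigma_1(\nu)+l\lambda_a.\tag{11}$$
In particular $H\le\sigma_1+(l-1)\lambda_a\le l\sigma_1$. This proves the assertions about $P_{aj}$.

Now move each $\lambda_j$ with constant speed $\xi_j$, and keep the two added entries fixed (set $\xi_i=0$ for them). Let $P=0$ determine $\lambda_a$. Then $\lambda_a'=\xi_a$ and $\lambda_a''=Q/P_a$. Put $\rho_i=\xi_i-\nu_id_i'/d_i$. Differentiating (11) once and twice, and using $d_i''\le0$, gives
$$l\sum_r\xi_r=\sum_i\frac{\nu_i\rho_i}{d_i}+\sum_j\frac{\lambda_j+(l-1)d_j}{d_j}\,\xi_j,\qquad\frac{lQ}{P_a}\ge2\sum_i\frac{\rho_i^2}{d_i}\ge0.\tag{12}$$

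*Case $a<l$.* By (F2) and (F1),
$$d_j-\lambda_j=q_{l-1}(\nu|j)\le q_{l-1}\big((\lambda|a),1,0\big)\le C\max(\lambda_l,1)\le C.$$
Cauchy–Schwarz in (12) then gives
$$\begin{aligned}l^2\Big(\sum_r\xi_r\Big)^2&\le lE\Big[\frac H2+\frac1{2l}\sum_j\frac{(\lambda_j+(l-1)d_j)^2}{d_j}\Big]\\&\le lE\Big[\frac{l+1}{2l}H+\frac{l^2-1}{2l}(\sigma_1-\lambda_a)+C\Big]\le lE\Big[\frac{l+1}2\sigma_1+C\Big].\end{aligned}$$
This suffices, since $2l/(l+1)\ge4/3$.

*Case $a\ge l$.* By symmetry of $P$, we have $1-P_j/P_a=(\lambda_j-\lambda_a)/d_j$. Hence
$$\Big(\sum_r\xi_r\Big)^2=\Big(\sum_j\frac{\lambda_j-\lambda_a}{d_j}\,\xi_j\Big)^2\le\frac E2\sum_j\frac{(\lambda_j-\lambda_a)^2}{d_j}.$$
The terms with $j<a$ sum to at most $H\le\sigma_1+C$. Each term with $j>a$ equals $(\lambda_j-\lambda_a)(1-P_j/P_a)$, which is bounded by Lemma 2. ∎

### A supersolution

Compute at a point where $D^2u$ is diagonal. Put
$$\alpha_a=\phi_a/\phi,\qquad\xi^a_r=\partial_aN_{rr}=u_{rra}/\phi-\alpha_a\lambda_r.$$
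Since $|\alpha_a|\le C(1+\lambda_a)$, Lemma 2 gives $P_a\alpha_a^2\le C\kappa$. Also $\sum_rP_r\lambda_r=m\sigma_l\le C\kappa$. Differentiating $P(N)=0$ once gives
$$\sum_rP_r\xi_r^a=0,\qquad\text{that is,}\qquad\sum_rP_ru_{rra}=m\sigma_l\phi_a.\tag{13}$$
Differentiating again and summing over $a$ gives
$$\begin{aligned}\sum_rP_r(\Delta u)_{rr}-m\sigma_l\Delta\phi&=\phi\sum_a\Big[Q(\xi^a)+\sum_{i\ne j}P_{ij}\frac{u_{ija}^2}{\phi^2}\Big]\\&\ge\phi\sum_a\Big[Q(\xi^a)+2\sum_{j\ne a}P_{aj}(\xi_j^a+\alpha_a\lambda_j)^2\Big].\end{aligned}$$
In the last step we kept the terms with $a\in\{i,j\}$ and relabelled them.

Note that $\sum_r\xi_r^a=(\Delta u)_a/\phi-\alpha_a\sigma_1$. Apply the inequality $(b+d)^2\ge\frac{19}{20}b^2-19d^2$ once before and once after using Lemma 3. Since $\frac43(\frac{19}{20})^2>\frac65$, the last line is at least
$$\frac65\sum_a\frac{P_aU_a^2}{U}-C\kappa U,\qquad U=\Delta u+C_0,$$
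for a suitable $C_0=C_0(n,\Lambda)\ge1$. By (2), $\Delta\phi\ge g_p\cdot DU-CU$. Therefore $v=U^{-1/5}$ satisfies
$$Lv\le Cv,\qquad L=\frac1\kappa\Big(\frac{\partial P}{\partial N_{ij}}\,\partial_{ij}-m\sigma_l\,g_p\cdot D\Big).$$

### Harnack inequality and volume

Use the coordinates $y=Y(x)=x+Du(x)$. In them, the second order coefficient matrix of $L$ has eigenvalues $P_i(1+\phi\lambda_i)^2/\kappa\asymp1$. The drift of $L$ is $LY$, which is bounded by (13).

By convexity, $|Y(x)-Y(x')|\ge|x-x'|$. So $Y(B_2)$ contains the closed unit ball around each point of the connected set $\Sigma=Y(\overline B_{1/2})\subset B_{1+\Lambda}$. Fact (F3) applies to $v$ on each such ball.

Cover $\Sigma$ by at most $C$ balls of radius $1/6$ centred on $\Sigma$, one of them at $Y(0)$. If two of these balls $B,B'$ meet, then $B'$ lies in the ball of radius $1/2$ concentric with $B$. So
$$\int_{B'}v^\theta\,dy\le C\inf_Bv^\theta\le C\int_Bv^\theta\,dy.$$
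Chaining these inequalities from the ball at $Y(0)$ gives
$$C\,U(0)^{-\theta/5}\ge\int_\Sigma v^\theta\,dy=\int_{B_{1/2}}U^{-\theta/5}\det(I+D^2u)\,dx\ge c.$$
The last inequality holds because $\det(I+D^2u)\ge1+\Delta u\ge U/C_0$ and $U\ge1$. Thus $\Delta u(0)\le C$, and Theorem 2 follows by convexity. ∎
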